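\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{lemma}[definition]{Lemma:}
\newtheorem{corollary}[definition]{Corollary:}
{\theorembodyfont{\rmfamily} \newtheorem{remark}[definition]{Remark:}}
{\theorembodyfont{\rmfamily} \newtheorem{example}[definition]{Example:}}

\newenvironment{proof}{{\bf Proof:}}{\qquad \hspace*{\fill} $\Box$}

\newcommand{\tp}{\operatorname{top}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vB}{\mathbf{v}}
\newcommand{\wB}{\mathbf{w}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
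\newcommand{\RC}{\mathcal{R}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A short proof of the fine-scale theorem for the entropy of nonautonomous dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawan and Latushkin proved that the metric entropy of a nonautonomous dynamical system can be computed on any family of admissible partition sequences whose diameters tend to zero. In the first part of this note we prove their theorem in a few lines, using only monotonicity and subadditivity of the entropy of a partition. We also show that such families exist whenever the state spaces are uniformly totally bounded. In the second part we deduce their results on nonstationary subshifts of finite type, and find that every primitive subshift satisfies the variational principle, although its Parry measures need not be maximal.
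\end{abstract}

\section{Introduction}

A nonautonomous dynamical system evolves by composing maps $f_n:X_n\to X_{n+1}$ that change with time. Topological entropy for such systems goes back to \cite{KSn,KMS}. Its measure-theoretic counterpart, introduced by Kawan \cite{Ka1}, is a supremum over a class of \emph{admissible} sequences of partitions. The basic tool for evaluating this supremum is the fine-scale theorem of Kawan and Latushkin \cite[Thm.~3.3]{KLa}: if the sequences $\RC^k_\infty$ are admissible and their diameters tend to zero, then
\begin{equation*}
  h(f_\infty,\mu_\infty)=\lim_{k\to\infty}h(f_\infty,\mu_\infty;\RC^k_\infty).
\end{equation*}
(We use the numbering of the arXiv version of \cite{KLa}. See also the survey \cite{Ka2}.)

The proof in \cite{KLa}, the only one we know of, adapts the classical argument for a single map, cf.~\cite[Thm.~8.3]{Wal}. A given partition is approximated by unions of elements of a fine one, and the symmetric differences are estimated. These estimates are converted into a bound on conditional entropy by a uniform continuity lemma for the Rokhlin metric \cite[Prop.~4.3.5]{KHa}. A nonautonomous Rokhlin inequality \cite[Prop.~9(vi)]{Ka1} then gives the result.

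In the first part of this note we remove all of these steps. Instead of approximating the given partition, we \emph{refine it exactly}, by joining the fine partition with one auxiliary partition. The auxiliary partition has one element of almost full measure and boundedly many others, so its entropy is small, and subadditivity finishes the proof. The device itself is not new: the auxiliary partition plays the role of the error variable in the usual proof of Fano's inequality \cite[Sec.~2.10]{CTh}. Related ideas appear in Katok's counting argument \cite{Kat} and in the work of Carrasco-Vargas on sequence entropy \cite{CV1,CV2}, where partitions with one large element are also used. The same lemma gives the inequality between metric and topological entropy. We then show that the hypothesis of the fine-scale theorem can always be met on uniformly totally bounded spaces, which answers question~(1) of \cite[Sec.~5]{KLa}.

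The second part concerns the nonstationary subshifts of Arnoux and Fisher \cite{AFi,Fis}. We use the cylinder partitions and the counting ideas of \cite{KLa}. The proofs become shorter because the entropy on these partitions does not depend on their scale. Two short constructions then answer question~(4) of \cite[Sec.~5]{KLa}.

Section \ref{sec_prelim} collects the definitions. Section \ref{sec_fine} begins with the complete proof of the main result, Theorem \ref{thm_main}, which consists of Lemma \ref{lem_key} and one further paragraph. The other principal results of \cite{KLa} are reproved as Theorem \ref{thm_const} (their Theorem 3.8) and, in Section \ref{sec_nsft}, as Theorems \ref{thm_nsft} and \ref{thm_parry} (their Theorems 4.5, 4.13 and 4.14). No result of \cite{Ka1,KLa} is used in any proof.

\section{Preliminaries}\label{sec_prelim}

Let $(X_n,d_n)$, $n\ge0$, be compact metric spaces and let $f_n:X_n\to X_{n+1}$ be continuous. We call $(X_\infty,f_\infty)$ a \emph{nonautonomous dynamical system (NDS)}. In \cite{KLa} the maps are also assumed equicontinuous, which we will not need. Put $f_0^n:=f_{n-1}\circ\cdots\circ f_0$, let $f_0^0$ be the identity, and write $f_0^{-n}$ for preimages under $f_0^n$. If $r(n,\ep)$ is the least number of open $\ep$-balls needed to cover $X_0$ in the metric $d_{0,n}(x,y):=\max_{0\le i\le n}d_i(f_0^i(x),f_0^i(y))$, then the \emph{topological entropy} is
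\begin{equation*}
  h_{\tp}(f_\infty):=\lim_{\ep\searrow0}\limsup_{n\to\infty}\frac1n\log r(n,\ep).
\end{equation*}

An \emph{invariant measure sequence (IMS)} $\mu_\infty$ consists of Borel probability measures $\mu_n$ on $X_n$ with $\mu_{n+1}=\mu_n\circ f_n^{-1}$. All partitions are finite and Borel, and logarithms are natural. The entropy $H_\mu(\PC)=-\sum_{P\in\PC}\mu(P)\log\mu(P)$ is at most $\log\#\PC$, does not decrease under refinement, and satisfies $H_\mu(\PC\vee\QC)\le H_\mu(\PC)+H_\mu(\QC)$. For a sequence $\PC_\infty$ of partitions $\PC_n$ of $X_n$ we write
\begin{equation*}
  \PC^{(n)}:=\bigvee_{i=0}^{n-1}f_0^{-i}\PC_i,\qquad
  h(\PC_\infty)=h(f_\infty,\mu_\infty;\PC_\infty):=\limsup_{n\to\infty}\frac1nH_{\mu_0}(\PC^{(n)}),
\end{equation*}
and $\diam\PC_\infty:=\sup_n\max_{P\in\PC_n}\diam P$.

The sequence $\PC_\infty$, with $\PC_n=\{P_{n,1},\ldots,P_{n,k_n}\}$, is \emph{admissible} if $\sup_nk_n<\infty$ and for every $\ep>0$ one can find $\delta>0$ and compact sets $K_{n,i}\subset P_{n,i}$ such that, for all $n$,
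\begin{enumerate}
\item[(a)] $\mu_n(P_{n,i}\setminus K_{n,i})\le\ep$ for all $i$,
\item[(b)] $d_n(x,y)\ge\delta$ whenever $x\in K_{n,i}$, $y\in K_{n,j}$ and $i\ne j$.
\end{enumerate}
The \emph{metric entropy} $h(f_\infty,\mu_\infty)$ is the supremum of $h(\PC_\infty)$ over all admissible $\PC_\infty$. We call $\mu_\infty$ a \emph{fine-scale IMS} if there are admissible sequences of arbitrarily small diameter.

\section{Fine-scale sequences}\label{sec_fine}

Throughout this section, $\mu_\infty$ is an IMS of an NDS $(X_\infty,f_\infty)$.

\begin{lemma}\label{lem_key}
Let $\PC_\infty$ be admissible and $\eta>0$. Then there are $\delta>0$ and partitions $\QC_n$ of $X_n$ with $H_{\mu_0}(\QC^{(n)})\le n\eta$ for all $n\geq1$, such that any two points at distance less than $\delta$ in one element of $\QC_n$ lie in one element of $\PC_n$.
\end{lemma}

\begin{proof}
Let $m:=\sup_nk_n$, choose $\ep>0$ with $m\ep+m\sqrt\ep\le\eta$, and take $\delta$ and $K_{n,i}$ as in (a) and (b). Put
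\begin{equation*}
  \QC_n:=\Big\{\bigcup_iK_{n,i},\ \ P_{n,1}\setminus K_{n,1},\ \ldots,\ P_{n,k_n}\setminus K_{n,k_n}\Big\}.
\end{equation*}
The claim about pairs of points is (b) for the first element and is trivial for the others. By (a), the first element has measure at least $1-m\ep$ and the others have measure at most $\ep$. Since $-t\log t\le\min\{1-t,\sqrt t\}$ on $[0,1]$, we get $H_{\mu_n}(\QC_n)\le m\ep+m\sqrt\ep\le\eta$. Hence $H_{\mu_0}(\QC^{(n)})\le\sum_{i<n}H_{\mu_i}(\QC_i)\le n\eta$.
\end{proof}

\begin{theorem}\label{thm_main}
If $\RC^k_\infty$, $k\ge0$, are admissible and $\diam\RC^k_\infty\to0$, then
\begin{equation*}
  h(f_\infty,\mu_\infty)=\sup_{k\ge0}h(f_\infty,\mu_\infty;\RC^k_\infty)=\lim_{k\to\infty}h(f_\infty,\mu_\infty;\RC^k_\infty).
\end{equation*}
\end{theorem}

\begin{proof}
Given an admissible $\PC_\infty$ and $\eta>0$, take $\delta$ and $\QC_\infty$ from the lemma. Once $\diam\RC^k_\infty<\delta$, the partition $\RC^k_n\vee\QC_n$ refines $\PC_n$ for every $n$, and so $h(\PC_\infty)\le h(\RC^k_\infty)+\eta$. As $\PC_\infty$ and $\eta$ are arbitrary,
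\begin{equation*}
  h(f_\infty,\mu_\infty)\le\liminf_{k\to\infty}h(\RC^k_\infty)\le\sup_{k\ge0}h(\RC^k_\infty)\le h(f_\infty,\mu_\infty),
\end{equation*}
where the last step holds because each $\RC^k_\infty$ is admissible.
\end{proof}

\medskip
This completes the proof of the fine-scale theorem, including the case of infinite entropy. The lemma also yields the variational inequality, which was obtained in \cite[Thm.~28]{Ka1} for equicontinuous systems by means of a power rule.

\begin{corollary}\label{cor_var}
The inequality $h(f_\infty,\mu_\infty)\le h_{\tp}(f_\infty)$ holds.
\end{corollary}

\begin{proof}
Take $\PC_\infty,\eta,\delta,\QC_\infty$ as in the lemma. Let $\CC$ be a partition of $X_0$ into at most $r(n,\delta/2)$ sets, each contained in an open $d_{0,n}$-ball of radius $\delta/2$. Then $\CC\vee\QC^{(n)}$ refines $\PC^{(n)}$, so $H_{\mu_0}(\PC^{(n)})\le\log r(n,\delta/2)+n\eta$. Thus $h(\PC_\infty)\le h_{\tp}(f_\infty)+\eta$.
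\end{proof}

\medskip
We turn to the hypothesis of Theorem \ref{thm_main}. The sequence $X_\infty$ is \emph{uniformly totally bounded} if for each $\alpha>0$ there is $m$ such that every $X_n$ is covered by $m$ balls of radius $\alpha$. This is clearly necessary for a fine-scale IMS to exist. To see that it makes every IMS fine-scale, we use the familiar method of finding balls with thin boundaries by varying the radius, cf.~\cite{LSt}.

\begin{theorem}\label{thm_exist}
If $X_\infty$ is uniformly totally bounded, then every IMS is a fine-scale IMS.
\end{theorem}

\begin{proof}
Fix $\alpha>0$ and a corresponding $m$. For given $n$, let $z_1,\ldots,z_m$ be the centers of $\alpha$-balls covering $X_n$. Since $\int_\alpha^{2\alpha}|s-r|^{-1/2}\,dr\le3\sqrt\alpha$ for all real $s$, Tonelli's theorem provides $r\in(\alpha,2\alpha)$, depending on $n$, with
\begin{equation*}
  \int_{X_n}\sum_{j=1}^m|d_n(x,z_j)-r|^{-1/2}\,d\mu_n(x)\le C:=\frac{3m}{\sqrt\alpha}.
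\end{equation*}
The open balls $B(z_j,r)$ generate a partition $\PC_n$ with at most $2^m$ elements, each of diameter at most $4\alpha$. For $\delta>0$ consider the compact set
\begin{equation*}
  G_n:=\{x\in X_n:\ |d_n(x,z_j)-r|\ge\delta\mbox{ for all }j\}.
\end{equation*}
Markov's inequality gives $\mu_n(X_n\setminus G_n)\le C\sqrt\delta$. For two points of $G_n$ in different elements of $\PC_n$, some ball $B(z_j,r)$ contains exactly one of them, so their distance is at least $2\delta$. The sets $P\cap G_n$, $P\in\PC_n$, are therefore compact, and they satisfy (a) and (b) as soon as $C\sqrt\delta\le\ep$. Since $C$ does not depend on $n$, the sequence $\PC_\infty$ is admissible.
\end{proof}

\medskip
These partitions vary with time. When $(X_n,d_n)\equiv(X,d)$, one may ask for constant ones. Let $\WC$ be the set of weak$^*$ limit points of $\mu_\infty$. Of the strong topology on measures we use only that $\nu\mapsto\nu(A)$ is continuous for every Borel set $A$.

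\begin{theorem}\label{thm_const}
Let $(X_n,d_n)\equiv(X,d)$. There are constant admissible sequences of arbitrarily small diameter in each of the following cases.
\begin{enumerate}
\item[(i)] The set $\{\mu_n\}_{n\ge0}$ has compact closure in the strong topology.
\item[(ii)] $X$ has partitions of arbitrarily small diameter whose elements $P$ satisfy $\nu(\partial P)=0$ for all $\nu\in\WC$.
\item[(iii)] $X$ is zero-dimensional.
\item[(iv)] $X$ is $[0,1]$ or the circle, and the points that are not an atom of any $\nu\in\WC$ are dense.
\end{enumerate}
\end{theorem}

\begin{proof}
Disjoint compact sets have positive distance. Hence a constant sequence $\PC$ is admissible if for all $P\in\PC$ and $\ep>0$ some compact $K\subset P$ satisfies $\sup_n\mu_n(P\setminus K)\le\ep$.

In case (i), let $P$ be any Borel set. By inner regularity, the strongly open sets $\{\nu:\nu(P\setminus K)<\ep\}$, with $K\subset P$ compact, cover the closure of $\{\mu_n\}$. Take a finite subcover and the union of the corresponding sets $K$.

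In case (ii), let $K_j:=\{x:\dist(x,X\setminus P)\ge1/j\}$ and let $F_j$ be the closure of $P\setminus K_j$. The sets $F_j$ decrease to a subset of $\partial P$. Suppose that $\mu_{n_j}(F_j)>\ep$ for all $j$ and some $n_1<n_2<\cdots$. By the Portmanteau theorem, a limit point $\nu\in\WC$ of $(\mu_{n_j})$ has $\nu(F_j)\ge\ep$ for all $j$, which contradicts $\nu(\partial P)=0$. So one of the sets $K_j$ works for all but finitely many $n$, and by inner regularity it can be enlarged to work for the rest.

Cases (iii) and (iv) are instances of (ii). Use clopen sets in (iii), and cut at points of the given dense set in (iv).
\end{proof}

\section{Nonstationary subshifts of finite type}\label{sec_nsft}

Let $\AC_i=\{1,\ldots,l_i\}$, $i\ge0$, be alphabets with $l:=\sup_il_i<\infty$, and let $L_i$ be $0$-$1$-matrices of size $l_i\times l_{i+1}$ without zero rows or columns. A word $x_k\ldots x_n$ is \emph{allowed} if $(L_i)_{x_ix_{i+1}}=1$ for $k\le i<n$. The $(\alpha,\beta)$-entry of $L^{(k,n)}:=L_k\cdots L_{n-1}$ counts the allowed words from $\alpha$ to $\beta$, where $L^{(k,k)}:=I$. Their total number $w(k,n)$ is thus the sum $\|L^{(k,n)}\|$ of all entries. We set $w(k,k-1):=1$. Allowed words extend in both directions, so lengthening the interval $[k,n]$ by one step at either end multiplies $w(k,n)$ by a factor in $[1,l]$.

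Let $\Sigma_k$ be the set of infinite allowed words $x_kx_{k+1}\ldots$, with $d_k(x,y):=1/w(k,n-1)$ if $x$ and $y$ first differ at the index $n$. This ultrametric induces the product topology, and the shifts $\sigma_k:\Sigma_k\to\Sigma_{k+1}$ are $l$-Lipschitz. The NDS $(\Sigma_\infty,\sigma_\infty)$ is called a \emph{nonstationary subshift of finite type (NSFT)}.

If $w(0,n)$ is bounded, then $\Sigma_0$ is finite and all entropies and growth rates below vanish. We therefore assume $w(0,n)\to\infty$, so that for $\ep>0$ we can define
\begin{equation*}
  n_k=n_k(\ep):=\min\{n\ge k:\ w(k,n)>1/\ep\}.
\end{equation*}
The preceding remark on $w$ gives
\begin{equation}\label{eq_nk}
  n_k\le n_{k+1}\qquad\mbox{and}\qquad 1/\ep<w(k,n_k)\le b_\ep:=l(1+1/\ep).
\end{equation}
In particular, the number $\widetilde n_k(\ep)=\max_{i\le k}n_i(\ep)$ used in \cite{KLa} is just $n_k(\ep)$.

\subsection{Topological and metric entropy}

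Let $\CC_n$ be the partition of $\Sigma_0$ according to the word $x_0\ldots x_n$.

\begin{theorem}\label{thm_nsft}
For an NSFT and any IMS $\mu_\infty$,
\begin{equation*}
  h_{\tp}(\sigma_\infty)=\limsup_{k\to\infty}\frac1k\log\|L^{(0,k)}\|,\qquad
  h(\sigma_\infty,\mu_\infty)=\limsup_{k\to\infty}\frac1kH_{\mu_0}(\CC_k).
\end{equation*}
\end{theorem}

\begin{proof}
Let $\RC^\ep_k$ be the partition of $\Sigma_k$ according to $x_k\ldots x_{n_k}$. By \eqref{eq_nk}, it consists of at most $b_\ep$ compact sets of diameter at most $1/w(k,n_k)<\ep$, at mutual distance at least $1/b_\ep$. So $\RC^\ep_\infty$ is admissible. Moreover,
\begin{equation}\label{eq_join}
  \bigvee_{i=0}^k\sigma_0^{-i}\RC^\ep_i=\CC_{n_k}=\CC_k\vee\sigma_0^{-k}\RC^\ep_k,
\end{equation}
and hence
\begin{equation}\label{eq_scale}
  0\le H_{\mu_0}(\CC_{n_k})-H_{\mu_0}(\CC_k)\le\log b_\ep.
\end{equation}
Thus $h(\RC^\ep_\infty)=\limsup_k\frac1kH_{\mu_0}(\CC_k)$ for every $\ep$, and Theorem \ref{thm_main} gives the second formula. By \eqref{eq_join}, the elements of $\CC_{n_k}$ have $d_{0,k}$-diameter less than $\ep$, while distinct elements of $\CC_k$ are at $d_{0,k}$-distance $1$. So $w(0,k)\le r(k,\ep)\le b_\ep w(0,k)$ for $\ep\le1/2$, which gives the first formula.
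\end{proof}

\subsection{Parry measures and the variational principle}

From now on the NSFT is \emph{primitive}: for each $k$ there is a least $N_k\ge1$ such that $L^{(k,k+N_k)}$ is strictly positive. Fisher's construction \cite{Fis} starts from strictly positive column vectors $\wB_i$, strictly positive row vectors $\vB_i$ and numbers $\lambda_i>0$ with
\begin{equation*}
  L_i\wB_{i+1}=\lambda_i\wB_i,\qquad\vB_iL_i=\lambda_i\vB_{i+1},\qquad\sum_\beta\wB_i(\beta)=\vB_i\wB_i=1.
\end{equation*}
With $\lambda^{(k,n)}:=\lambda_k\cdots\lambda_{n-1}$, the associated \emph{Parry IMS} gives the cylinder of an allowed word the measure
\begin{equation}\label{eq_parry}
  \mu_k([x_k\ldots x_n])=\vB_k(x_k)\,\wB_n(x_n)/\lambda^{(k,n)}.
\end{equation}
The letter $x_n$ then has the distribution $\pi_n(\beta):=\vB_n(\beta)\wB_n(\beta)$. Put
\begin{equation*}
  c_n(\beta):=\sum_\alpha L^{(0,n)}_{\alpha\beta}\geq1,\qquad M_n:=\max_\beta c_n(\beta),\qquad E_n:=\sum_\beta\pi_n(\beta)\log c_n(\beta),
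\end{equation*}
and call $\gamma\in\AC_n$ \emph{maximal} if $c_n(\gamma)=M_n$. As $M_n\le w(0,n)\le lM_n$, we have $h_{\tp}(\sigma_\infty)=\limsup_n\frac1n\log M_n$. Summing the entries in $L^{(k,n)}\wB_n=\lambda^{(k,n)}\wB_k$ shows that
\begin{equation}\label{eq_lambda}
  1\le\lambda^{(k,n)}\le w(k,n),\qquad\lambda^{(0,n)}=\sum_\beta c_n(\beta)\wB_n(\beta).
\end{equation}

\begin{theorem}\label{thm_parry}
Let $\mu_\infty$ be a Parry IMS and $\Lambda:=\limsup_k\frac1k\log\lambda^{(0,k)}$.
\begin{enumerate}
\item[(i)] We have $\Lambda\le h(\sigma_\infty,\mu_\infty)\le h_{\tp}(\sigma_\infty)$ and, for every $\ep>0$,
\begin{equation*}
  h(\sigma_\infty,\mu_\infty)=\limsup_{k\to\infty}\frac1kE_k=\limsup_{k\to\infty}\frac1kE_{n_k(\ep)}.
\end{equation*}
\item[(ii)] Both inequalities in (i) are equalities if there is $\ep>0$ such that, for all large $k$, all maximal $\gamma\in\AC_k$ and all $n$ with $w(k,n)>1/\ep$, the row $\gamma$ of $L^{(k,n)}$ is strictly positive.
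\item[(iii)] They are also equalities if $\frac1k\log\lambda^{(k,k+N_k)}\to0$, and in particular if $(N_k)$ is bounded.
\item[(iv)] We have $h(\sigma_\infty,\mu_\infty)=h_{\tp}(\sigma_\infty)$ if for each $\delta\in(0,1)$ there is $\ep>0$ such that, for all large $k$ and all maximal $\gamma\in\AC_k$, the set $B=\{\beta:L^{(k,n_k(\ep))}_{\gamma\beta}\ge1\}$ satisfies $\pi_{n_k(\ep)}(B)\ge1-\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq_parry}, every element of $\CC_n$ has measure at most $\max\vB_0/\lambda^{(0,n)}$. Hence
\begin{equation*}
  \log\lambda^{(0,n)}-\log\max\vB_0\le H_{\mu_0}(\CC_n)\le\log w(0,n),
\end{equation*}
and Theorem \ref{thm_nsft} gives the inequalities. The $c_n(\beta)$ cylinders ending in $\beta$ have total measure $\pi_n(\beta)$, and their measures agree up to the factor $\kappa:=\max\vB_0/\min\vB_0$. So each is within a factor $\kappa$ of $\pi_n(\beta)/c_n(\beta)$. Taking logarithms and averaging, we get $|H_{\mu_0}(\CC_n)-E_n|\le\log\kappa+\log l$. Now apply Theorem \ref{thm_nsft} and \eqref{eq_scale}.

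(ii) and (iii) If $\gamma\in\AC_k$ is maximal and the row $\gamma$ of $L^{(k,n)}$ is strictly positive, then $\lambda^{(k,n)}\wB_k(\gamma)=(L^{(k,n)}\wB_n)(\gamma)\ge1$. By \eqref{eq_lambda},
\begin{equation*}
  \lambda^{(0,k)}\ge M_k\wB_k(\gamma)\ge M_k/\lambda^{(k,n)}.
\end{equation*}
For (ii) take $n=n_k$, so that $\lambda^{(k,n)}\le b_\ep$. For (iii) take $n=k+N_k$, and note that $\lambda^{(k,n)}\le l^{N_k+1}$. In both cases we obtain $\Lambda\ge h_{\tp}(\sigma_\infty)$.

(iv) On $B$ we have $c_{n_k}(\beta)\ge c_k(\gamma)=M_k$. Hence $E_{n_k}\ge(1-\delta)\log M_k$ for large $k$, and (i) gives $h(\sigma_\infty,\mu_\infty)\ge(1-\delta)h_{\tp}(\sigma_\infty)$.
\end{proof}

\medskip
If one does not insist on a Parry IMS, the variational principle needs none of these extra conditions.

\begin{proposition}\label{prop_max}
Every primitive NSFT has an IMS $\mu_\infty$ with $h(\sigma_\infty,\mu_\infty)=h_{\tp}(\sigma_\infty)$.
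\end{proposition}

\begin{proof}
Choose inductively $0=t_0<s_1<t_1<s_2<\cdots$ such that $t_{j-1}/s_j\to0$, $\frac1{s_j}\log w(0,s_j)\to h_{\tp}(\sigma_\infty)$, and $L^{(s_j,t_j)}$ is strictly positive. Pick an allowed word on each interval $[t_{j-1},s_j]$, uniformly and independently. By positivity, consecutive words can be joined, and we do so by a fixed rule. The law $\mu_0$ of the resulting sequence satisfies
\begin{equation*}
  H_{\mu_0}(\CC_{s_j})\ge\log w(t_{j-1},s_j)\ge\log w(0,s_j)-t_{j-1}\log l.
\end{equation*}
Apply Theorem \ref{thm_nsft} to the IMS generated by $\mu_0$.
\end{proof}

\medskip
For Parry measures, on the other hand, some extra condition is needed.

\begin{example}
Let $J_p$ be the $p\times p$ matrix of ones, $U:=\diag(J_2,I_2)$, $V:=\diag(I_2,J_2)$ and $a_j:=2^{j^2}$. Let $(L_i)$ be the concatenation of blocks, the $j$-th of which consists of $J_4$, then $a_j$ copies of $U$, then $2a_j$ copies of $V$. This sequence is primitive. If the $j$-th block starts at the index $t_j$, then $t_j/a_j\to0$ and $w(0,t_j+1+a_j)\ge2^{a_j}$. So $h_{\tp}(\sigma_\infty)\ge\log2$.

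For any Parry IMS, the vectors $\vB_{t_j+1}$ and $\wB_{t_{j+1}}$ have constant entries, because $L_{t_j}=L_{t_{j+1}}=J_4$. By \eqref{eq_parry}, the word on $[t_j+1,t_{j+1}]$ is uniformly distributed. There are $2^{a_j+1}$ such words in the letters $1,2$, there are $2^{2a_j+1}$ in the letters $3,4$, and there are no others. So the first kind has probability at most $2^{-a_j}$. Conditioning on the first letter, we see that an initial piece of this word which crosses $q$ copies of $V$ has entropy at most
\begin{equation*}
  \log4+2^{-a_j}a_j\log2+q\log2\le(q+3)\log2.
\end{equation*}
The first $n$ matrices meet $o(n)$ blocks and include at most $2n/3$ copies of $V$. Subadditivity and Theorem \ref{thm_nsft} give $h(\sigma_\infty,\mu_\infty)\le\frac23\log2<h_{\tp}(\sigma_\infty)$.
\end{example}

\section{Open questions}

Two problems are not addressed by the arguments above.
\begin{enumerate}
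\item[(1)] On a stationary state space, exactly which IMS have \emph{constant} admissible sequences of arbitrarily small diameter? Theorem \ref{thm_const} gives only sufficient conditions.
\item[(2)] Which non-primitive NSFT's satisfy the variational principle? The proof of Proposition \ref{prop_max} needs primitivity to join words.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AFi} P.~Arnoux, A.~M.~Fisher. \emph{Anosov families, renormalization and non-stationary subshifts}. Ergodic Theory Dynam. Systems 25 (2005), 661--709.
\bibitem{CV1} N.~Carrasco-Vargas. \emph{Topological slow entropy, sequence entropy, and generalized $[T,T^{-1}]$ systems}. arXiv:2506.17932.
\bibitem{CV2} N.~Carrasco-Vargas. \emph{Averages of sub-additive functions through non-F{\o}lner sequences}. arXiv:2611.08408.
\bibitem{CTh} T.~M.~Cover, J.~A.~Thomas. \emph{Elements of Information Theory}. 2nd ed., Wiley, 2006.
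\bibitem{Fis} A.~M.~Fisher. \emph{Nonstationary mixing and the unique ergodicity of adic transformations}. Stoch. Dyn. 9 (2009), 335--391.
\bibitem{Kat} A.~Katok. \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}. Publ. Math. IH\'ES 51 (1980), 137--173.
\bibitem{KHa} A.~Katok, B.~Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.
\bibitem{Ka1} C.~Kawan. \emph{Metric entropy of nonautonomous dynamical systems}. Nonauton. Stoch. Dyn. Syst. 1 (2014), 26--52; arXiv:1304.5682. Numbering as quoted in \cite{KLa}.
\bibitem{Ka2} C.~Kawan. \emph{Entropy of nonautonomous dynamical systems}. arXiv:1708.00815.
\bibitem{KLa} C.~Kawan, Y.~Latushkin. \emph{Some results on the entropy of non-autonomous dynamical systems}. Dyn. Syst. 31 (2016), 251--279; arXiv:1507.08590.
\bibitem{KMS} S.~Kolyada, M.~Misiurewicz, L.~Snoha. \emph{Topological entropy of nonautonomous piecewise monotone dynamical systems on the interval}. Fund. Math. 160 (1999), 161--181.
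\bibitem{KSn} S.~Kolyada, L.~Snoha. \emph{Topological entropy of nonautonomous dynamical systems}. Random Comput. Dynam. 4 (1996), 205--233.
\bibitem{LSt} F.~Ledrappier, J.-M.~Strelcyn. \emph{A proof of the estimation from below in Pesin's entropy formula}. Ergodic Theory Dynam. Systems 2 (1982), 203--219.
\bibitem{Wal} P.~Walters. \emph{An Introduction to Ergodic Theory}. Springer, 1982.
\end{thebibliography}

\end{document}
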